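\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\title[Direct products of semigroups]{A homotopical criterion for the finiteness properties of a direct product of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Dsk}{\mathbf{D}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
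\newtheorem{nota}[thm]{Notation}

\begin{document}

\begin{abstract}
We determine when the direct product of two semigroups has finite
derivation type, and more generally when it is of type $\F_n$. For two
infinite semigroups, this happens if and only if both are of type
$\F_n$ and every element of each has an $(n-2)$-connected space of
factorizations. We deduce that no algorithm decides whether the direct
product of two finitely presented semigroups is finitely presented,
which answers a question recorded by Mayr and Ru\v{s}kuc. Finite
derivation type is undecidable already for the product of a finite
semigroup with $\Z$.
\end{abstract}

\maketitle

\tableofcontents

\section{Finiteness properties of direct products}

The direct product of two groups, or of two monoids, is finitely
generated or finitely presented exactly when the two factors are. This
fails for semigroups. For instance, the square of the additive
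semigroup of positive integers is not finitely generated, because none
of the elements $(1,m)$ is a sum.

E.~F. Robertson, N.~Ru\v{s}kuc and J.~Wiegold found the correct
statements in \cite{RRW}. The product of two infinite semigroups is
finitely generated if and only if both are finitely generated and have
no indecomposable element. It is finitely presented if and only if,
moreover, both are finitely presented and \textit{stable}. Stability
is a condition on the lengths of the words occurring in the
derivations of a finite presentation. When one factor is finite,
I.~M. Ara\'ujo and N.~Ru\v{s}kuc \cite{AR} replaced it by the
connectedness of some finite graphs, one for each element, and so
obtained an algorithm. Whether an algorithm exists for two arbitrary
finitely presented semigroups is recorded as an open question by
P.~Mayr and N.~Ru\v{s}kuc in \cite[Section~1]{MR}.

The next finiteness property after finite presentability is Squier's
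\textit{finite derivation type} \cite{SOK}. It says that the relations
among the relations are finitely generated, and it holds whenever
there is a finite complete rewriting system. It is preserved by direct
products of monoids \cite{Wang1}. As far as we know, no criterion was
available for semigroups. Finite generation, finite presentability and
finite derivation type are the first three terms $\F_1$, $\F_2$,
$\F_3$ of a sequence of properties $\F_n$ which will be defined below.

The other notion needed here comes from rings without unit. Following
Quillen, a ring $R$ is called \textit{firm} if the multiplication
$R\ot_RR\to R$ is bijective. Firm semigroups are defined in the same
way and are used in Morita theory \cite{LMR}. The derived form of this
condition governs excision in cyclic homology and in algebraic
$K$-theory, by the work of M.~Wodzicki \cite{Wod} and A.~Suslin
\cite{Sus}. For a semigroup $S$, the fibre over $s\in S$ of the derived
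multiplication is a complex $D(s)$ with one $p$-cell for each
factorization $s=s_0s_1\cdots s_{p+1}$. We call $S$ \textit{$n$-firm}
if all these complexes are $(n-2)$-connected.

We prove that this condition is the exact obstruction, in every
dimension $n\geq 2$: \textit{the product $S\times T$ is of type $\F_n$
if and only if $S$ and $T$ are of type $\F_n$, $S$ is $n$-firm when
$T$ is infinite, and $T$ is $n$-firm when $S$ is infinite}. The
question of \cite{MR} then receives a negative answer.

\section{Outline of the paper}

Section~\ref{cw} introduces CW semigroups and the properties $\F_n$.
Section~\ref{fact} studies the complexes $D(s)$. Its main result
compares $D(s,t)$ with $D(s)\times D(t)$. Section~\ref{reminder}
collects the facts about $\infty$-categories and modules that we use.
Section~\ref{criterion} proves that a semigroup is of type $\F_n$ as
soon as it carries a suitable bimodule which is finite on one side.
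This criterion replaces all computations with generators and
relations. It is applied to the factors of a product in
Section~\ref{factors}, and to ideals in Sections~\ref{ideals}
and~\ref{cofinite}. The main theorem is assembled in
Section~\ref{main}. Section~\ref{examples} shows that no two of the
conditions coincide, even for finite semigroups.
Section~\ref{undec} contains the undecidability results.

\section{Warning}

The characterizations for $n=1$ and $n=2$ are due to \cite{RRW}. For
$n=2$ we only give a different form of the condition, with an
independent proof. The characterization for $n\geq 3$ and the
undecidability results are the new content. Our property $\F_n$ is not
the property left-$\F_n$ or bi-$\F_n$ of \cite{GS}. It is a topological
analogue of the higher finite derivation types of \cite{GM}, and we do
not compare the two beyond $n=3$.

Semigroups and ideals are non-empty, except that a topological
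semigroup may be empty. The monoid $S^1$ is obtained by adjoining a
\textit{new} identity to $S$, even when $S$ already has one. Spaces are
compactly generated. Every space is $(-2)$-connected, and
$(-1)$-connected means non-empty. A map is \textit{$c$-connected} if
all its homotopy fibres are $(c-1)$-connected. The disk and the sphere
are denoted by $\Dsk^j$ and $\Sph^{j-1}$, with $\Sph^{-1}=\varnothing$.

For a topological monoid $A$, a right $A$-space $X$ and a left
$A$-space $Z$, the symbol $X\ot_AZ$ always denotes the
\textit{homotopy} tensor product, that is, the realization of the
two-sided bar construction. It preserves homotopy colimits and
$c$-connected maps in $X$ and in $Z$. It is equivalent to the ordinary
tensor product when $X$ is built from free cells $\Dsk^j\times A$.

\section{CW semigroups}\label{cw}

\subsection{Letters and words}

Let $Z^+=\bigsqcup_{p\geq 1}Z^p$ be the free topological semigroup on
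a space $Z$. To \textit{attach a letter of dimension $j$} to a
topological semigroup $\Gamma$ is to form a pushout of topological
semigroups
\[
\xymatrix{(\Sph^{j-1})^+\ar[r]\ar[d]&\Gamma\ar[d]\\ (\Dsk^j)^+\ar[r]&\Gamma'.}
\]
The space $\Gamma'$ is filtered by the number $p$ of occurrences of the
new letter. The $p$-th stage is obtained from the previous one by
gluing $\Gamma^1\times(\Dsk^j\times\Gamma^1)^p$ along the subspace
where at least one of the disk coordinates lies in $\Sph^{j-1}$. See
the proof of \cite[Lemma~6.2]{SS}, or \cite[Section~15]{Gau} for
several objects.

\begin{defn}
A {\rm CW semigroup} is a topological semigroup obtained from the
empty one by attaching letters in order of dimension, a letter of
dimension $j$ being attached to the $(j-1)$-skeleton. It is {\rm
finite} if it has finitely many letters. A {\rm subcomplex} is the
subsemigroup generated by a set of letters which contains all letters
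met by their attaching maps.
\end{defn}

By the description above and induction, the underlying space of a CW
semigroup is a CW complex. Its cells are the non-empty words in the
letters, and the dimension of a word is the sum of the dimensions of
its letters. A CW semigroup is the filtered union of its finite
subcomplexes.

\begin{prop}\label{cells}
Let $\Gamma$ be a CW semigroup.
\begin{enumerate}
\item As a right $\Gamma^1$-space, $\Gamma$ is built from one free cell
$\Dsk^j\times\Gamma^1$ for each letter of dimension $j$. The same holds
on the left.
\item The multiplication $\Gamma\ot_{\Gamma^1}\Gamma\to\Gamma$ is
equivalent to the inclusion of the union of the words of length at
least $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Filter $\Gamma$ by the dimension of the first letter of a word. The
boundary of a letter only involves letters of smaller dimension, which
gives (1). So the homotopy tensor product in (2) is equivalent to the
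ordinary one. The latter is built from one piece $\Dsk^j\times\Gamma$
for each letter, and the multiplication is induced by the inclusions
$\Dsk^j\times\Gamma\subset\Dsk^j\times\Gamma^1$.
\end{proof}

\subsection{Semigroups of type $\F_n$}

Let $S$ be a semigroup with the discrete topology. A continuous
homomorphism $\epsilon:\Gamma\to S$ is constant on each word. We call
this constant the \textit{value} of the word, and we write
$\Gamma(s)=\epsilon^{-1}(s)$.

\begin{defn}
Let $n\geq 1$. An {\rm $n$-model} of $S$ is a finite CW semigroup
$\Gamma$ with a homomorphism $\Gamma\to S$ whose fibres are
$(n-2)$-connected. The semigroup $S$ is {\rm of type $\F_n$} if it has
an $n$-model, and {\rm of type $\F_\infty$} if it is of type $\F_n$ for
all $n$. A {\rm resolution} of $S$ is a CW semigroup $Y$, not
necessarily finite, with a homomorphism $Y\to S$ whose fibres are
contractible.
\end{defn}

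\begin{prop}
Type $\F_1$ is finite generation, type $\F_2$ is finite presentability,
and type $\F_3$ is finite derivation type.
\end{prop}

\begin{proof}
The letters of dimension $0$ and $1$ of $\Gamma$ are the generators and
the relations of a presentation of $\pi_0\Gamma$. This gives the first
two assertions. The $1$-skeleton of $\Gamma$ is the derivation graph of
this presentation. The $2$-cells are of two kinds. A word with two
letters of dimension $1$ is a square expressing that two disjoint
applications of relations commute. The other $2$-cells are the
two-sided translates of the letters of dimension $2$. Therefore the
components of $\Gamma$ are simply connected if and only if the
boundaries of the letters of dimension $2$, deformed into edge loops,
form a homotopy base. The existence of a finite presentation with a
finite homotopy base is the definition of finite derivation type
\cite{SOK,Pride}.
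\end{proof}

\begin{prop}\label{resol}
\begin{enumerate}
\item Let $j\geq 0$ and let $\Gamma\to S$ be a CW semigroup over $S$
with $(j-1)$-connected fibres. Then $\Gamma$ is a subcomplex of a
resolution whose other letters have dimension $>j$. In particular,
resolutions exist.
\item Let $Y$ be a resolution of $S$ and let $\Lambda$ be a finite CW
semigroup. Every homomorphism $\Lambda\to S$ lifts to a homomorphism
from $\Lambda$ to a finite subcomplex of $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Attach a letter of dimension $j+1$ along every cellular map
$\Sph^j\to\Gamma(s)$. The $j$-skeleton does not change, so the new
fibres are $j$-connected. Repeating this proves (1). A resolution is
obtained by starting from the free semigroup on the set $S$. For (2),
lift the letters one at a time, using the contractibility of the
$Y(s)$. The lifted letters form a compact set, which lies in a finite
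subcomplex.
\end{proof}

\section{The space of factorizations of an element}\label{fact}

\subsection{Definition and first properties}

\begin{defn}
For $s\in S$, let $D(s)$ be the fibre over $s$ of the multiplication
$S\ot_{S^1}S\to S$. For $n\geq 0$, the semigroup $S$ is {\rm $n$-firm}
if every $D(s)$ is $(n-2)$-connected, that is, if the multiplication is
$(n-1)$-connected.
\end{defn}

Explicitly, $D(s)$ has one $p$-simplex for each factorization
$s=s_0s_1\cdots s_{p+1}$ into elements of $S$, and its faces are
obtained by multiplying two adjacent factors. Thus the vertices are the
pairs $(a,b)$ with $ab=s$, and the edges join $(a,cb)$ to $(ac,b)$.
Every semigroup is $0$-firm. It is $1$-firm if it has no indecomposable
element, and $2$-firm if it is firm in the usual sense.

\begin{prop}\label{idem}
If $e\in S$ is idempotent, then the action $eS\ot_{S^1}S\to eS$ is an
equivalence. In particular, a monoid is $n$-firm for all $n$.
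\end{prop}

\begin{proof}
The right $S^1$-set $eS=eS^1$ is the retract of $S^1$ defined by left
multiplication by $e$. So the map is the corresponding retract of the
inclusion $S\subset S^1$, which is the bijection $eS\to eS^1$.
\end{proof}

\begin{prop}\label{almost}
Let $n\geq 2$ and let $U$ be a semigroup of type $\F_n$. Then $D(u)$ is
$(n-2)$-connected for all but finitely many $u\in U$.
\end{prop}

\begin{proof}
Let $\Lambda$ be an $n$-model of $U$. The map $\Lambda\to U$ is
$(n-1)$-connected. So is the induced map of bar constructions in each
degree, and hence so is
$\Lambda\ot_{\Lambda^1}\Lambda\to U\ot_{U^1}U$. Suppose that $u$ is not
the value of a letter. Then all words of $\Lambda(u)$ have length at
least $2$. By Proposition~\ref{cells}, the fibre of
$\Lambda\ot_{\Lambda^1}\Lambda$ over $u$ is equivalent to the
$(n-2)$-connected space $\Lambda(u)$. Hence $D(u)$ is
$(n-2)$-connected.
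\end{proof}

\subsection{Factorizations in a product}

The complex $D(s,t)$ is in general not equivalent to $D(s)\times D(t)$,
because a factorization of $(s,t)$ has the same length in both
coordinates. The two are compared by viewing $S\times T$ as an ideal of
$S^1\times T^1$.

Let $U$ be an ideal of a monoid $M$ with $1\notin U$, so that
$U^1\subset M$. Put $J=M\setminus U^1$. There is a pushout of left
$U^1$-sets
\begin{equation}\label{square}
\vcenter{\xymatrix{U\times J\ar[r]\ar[d]&U^1\ar[d]\\ U^1\times J\ar[r]&M}}
\end{equation}
in which the horizontal maps are given by multiplication. It is a
homotopy pushout because the left vertical map is injective.

The next proposition is a non-additive form of a fact from the theory
of excision: the derived firmness of an ideal does not depend on the
ambient ring.

\begin{prop}\label{ambient}
Let $c\geq 0$. If $U$ is $c$-firm, then $U\ot_{U^1}U\to U\ot_MU$ is
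$c$-connected.
\end{prop}

\begin{proof}
Apply $U\ot_{U^1}-$ to the square \eqref{square}. One sees that
$i:U\to U\ot_{U^1}M$ is a homotopy cobase change of a disjoint union of
copies of the multiplication $U\ot_{U^1}U\to U$. So $i$ is
$(c-1)$-connected. The action $r:U\ot_{U^1}M\to U$ satisfies $ri=\Id$,
so $r$ is $c$-connected. It is a map of right $M$-spaces, and the map
of the statement is $r\ot_MU$.
\end{proof}

\begin{cor}\label{prodfirm}
Let $c\geq 0$ and let $S$ and $T$ be $c$-firm. Then $S\times T$ is
$c$-firm, and the maps $D(s,t)\to D(s)\times D(t)$ are $c$-connected.
\end{cor}

\begin{proof}
Take $U=S\times T$ and $M=S^1\times T^1$. Realization commutes with
products, so $U\ot_MU=(S\ot_{S^1}S)\times(T\ot_{T^1}T)$. By
Proposition~\ref{ambient}, the first assertion therefore implies the
second. The first is trivial for $c=0$. For $c>0$, the map
$D(s,t)\to D(s)\times D(t)$ is $(c-1)$-connected by induction and its
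target is $(c-2)$-connected. So its source is $(c-2)$-connected.
\end{proof}

\section{Reminder about $\infty$-categories and modules}\label{reminder}

Our reference is \cite{HTT}. From now on, an integer $n\geq 2$ is fixed
and $k=n-2$.

\subsection{Finite $\infty$-categories}

The \textit{finite} $\infty$-categories form the smallest class which
contains $\Delta^0$ and $\Delta^1$ and is closed under finite colimits.
This class is closed under products and opposites. A finite
$\infty$-category $K$ is compact: a functor from $K$ to a filtered
colimit of $\infty$-categories factors, up to equivalence, through one
of the terms.

\begin{prop}\label{pointwise} \cite[Proposition~5.3.4.13]{HTT}
Let $K$ be a finite $\infty$-category and let $\C$ have filtered
colimits. A functor $K\to\C$ whose values are compact is a compact
object of $\Fun(K,\C)$.
\end{prop}

\begin{nota}
For a topological monoid $A$, let $BA$ be the $\infty$-category with
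one object whose endomorphisms are $A$.
\end{nota}

\begin{prop}\label{Bfinite}
If $\Gamma$ is a finite CW semigroup, then $B\Gamma^1$ is finite.
\end{prop}

\begin{proof}
Let $[1]_Z$ be the topological category with two objects $0$ and $1$,
a space $Z$ of morphisms from $0$ to $1$, and otherwise only
identities. Attaching a letter to $\Gamma$ amounts to a pushout of the
one-object category $\Gamma^1$ along
$[1]_{\Sph^{j-1}}\to[1]_{\Dsk^j}$. These maps are generating
cofibrations of the model structure on topological categories
\cite{Ber,Amr}, and all the categories involved are cofibrant. So this
is a pushout of $\infty$-categories. Finally $[1]_{\Dsk^j}\simeq\Delta^1$
and $[1]_\varnothing=\Delta^0\sqcup\Delta^0$ are finite, and
$[1]_{\Sph^{j-1}}$ is finite by induction since $Z\mapsto[1]_Z$
preserves homotopy pushouts.
\end{proof}

\subsection{Truncated modules}

Let $\V$ be the $\infty$-category of $k$-truncated spaces and let $\tau$
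be the truncation functor from spaces to $\V$. It preserves colimits
and finite products. The $\infty$-category $\V$ is cartesian closed,
and its filtered colimits are those of spaces. It contains all sets.

\begin{defn}
A {\rm left $A$-module} is a functor $BA\to\V$. Left modules form an
$\infty$-category $\Mod(A)$. A {\rm right $A$-module} is a functor
$BA^{\op}\to\V$, and an {\rm $(A,A')$-bimodule} is a functor
$(BA')^{\op}\to\Mod(A)$. The {\rm finite} modules form the smallest
full subcategory $\Mod^{\fin}(A)$ which contains $\tau A$ and is closed
under finite colimits.
\end{defn}

The following facts are standard.
\begin{itemize}
\item Colimits of modules are computed in $\V$. Finite modules are
compact, and every module is a filtered colimit of finite ones.
\item Restriction along $A\to A'$ has the left adjoint
$\tau(A'\ot_A-)$, which preserves finite modules.
\item Let $A\to M$ be a homomorphism onto a discrete monoid with
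$k$-connected fibres. If $\C$ has $k$-truncated mapping spaces, then
$\Fun(BM,\C)\to\Fun(BA,\C)$ is an equivalence
\cite[Section~2.3.4]{HTT}. So there is no difference between
$A$-modules and $M$-modules, nor between the corresponding bimodules.
\item A module map whose target is a set is determined by its effect
on $\pi_0$.
\end{itemize}
In particular, Proposition~\ref{cells} shows that \textit{a semigroup
$S$ of type $\F_n$ is finite as a left and as a right $S^1$-module}.

\begin{prop}\label{finmod}
\begin{enumerate}
\item A retract of a finite module is finite.
\item If $A$ is discrete, every finite $A$-module is of the form
$\tau X$, where $X$ is a CW complex built from finitely many free cells
$A\times\Dsk^j$.
\end{enumerate}
\end{prop}

\begin{proof}
A retract is the colimit of a diagram indexed by the simplicial set
$\mathrm{Idem}$, which has one non-degenerate simplex in each dimension
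\cite[Section~4.4.5]{HTT}. The mapping spaces of $\Mod(A)$ are
$k$-truncated, so a colimit only depends on the $(k+1)$-skeleton of the
indexing simplicial set. This proves (1).

For (2), it suffices to show that the modules $\tau X$ are closed under
pushouts. Consider $\tau X_1\leftarrow\tau X_0\to\tau X_2$. Replacing
$X_0$ by its $(k+1)$-skeleton does not change $\tau X_0$. The maps
$X_i\to\tau X_i$ are $(k+1)$-connected, so the two arrows lift to
cellular equivariant maps $X_1\leftarrow X_0\to X_2$. The pushout is
the truncation of the double mapping cylinder.
\end{proof}

\begin{nota}
If $Y$ is a resolution of $S$, then $(Y_i)$ denotes the filtered family
of its finite subcomplexes. One has $\varinjlim\tau Y_i^1\simeq S^1$.
\end{nota}

\begin{prop}\label{descent}
Extension of scalars induces an equivalence
\[\varinjlim_i\Mod^{\fin}(Y_i^1)\simeq\Mod^{\fin}(S^1).\]
\end{prop}

\begin{proof}
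Let $X$ and $Z$ be finite $Y_i^1$-modules. Write $X_j$, $Z_j$ for their
extensions to $Y_j^1$, and $X_\infty$, $Z_\infty$ for their extensions
to $S^1$. Then $Z_\infty=\varinjlim Z_j$ as $Y_i^1$-modules. Since $X$
is compact,
\[\Map_{S^1}(X_\infty,Z_\infty)\simeq\Map_{Y_i^1}(X,Z_\infty)
\simeq\varinjlim_j\Map_{Y_i^1}(X,Z_j)
\simeq\varinjlim_j\Map_{Y_j^1}(X_j,Z_j).\]
So the functor is fully faithful. Its essential image contains $S^1$
and the initial module. It is closed under pushouts, because a span in
the image comes from a finite stage. Hence the functor is essentially
surjective.
\end{proof}

\section{A criterion for being of type $\F_n$}\label{criterion}

The first proposition is in the spirit of the criteria of Wall
\cite{Wall} and Brown \cite{Brown} for groups. It says that normal
forms which are coherently compatible with right multiplication suffice
to obtain an $n$-model.

\begin{prop}\label{combing}
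Suppose that, for every resolution $Y$ of $S$ and every finite
subcomplex $\Gamma\subset Y$, the inclusion $S\subset S^1$ lifts to a
map of right $\Gamma^1$-modules $\sigma:S\to\tau Y_i^1$ for some
$Y_i\supset\Gamma$. Then $S$ is of type $\F_n$.
\end{prop}

\begin{proof}
Let $Y$, $\Gamma$ and $\sigma$ be as in the statement. The inclusion
and $\sigma\epsilon$ are two maps of right $\Gamma^1$-modules
$\tau\Gamma\to\tau Y_i^1$ which agree in $S^1=\varinjlim\tau Y_l^1$. The
module $\tau\Gamma$ is finite by Proposition~\ref{cells}. So the two
maps are homotopic in some $\tau Y_l^1$. We have proved:
\begin{itemize}
\item[$(*)$] for every resolution $Y$ and every finite subcomplex
$\Gamma$, there is a finite subcomplex $\Gamma'\supset\Gamma$ such that
all the maps $\tau\Gamma(s)\to\tau\Gamma'(s)$ are homotopic to
constant maps.
\end{itemize}
Moreover, the existence of $\sigma$ shows that some $Y_i\to S$ is onto.
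So $S$ has a $1$-model.

Now let $0\leq j\leq k$ and let $\Gamma$ be a finite CW semigroup over
$S$ with $(j-1)$-connected fibres. By Proposition~\ref{resol}, it is a
subcomplex of a resolution whose other letters have dimension $>j$.
Choose $\Gamma'$ in this resolution as in $(*)$. It has the same
$j$-skeleton as $\Gamma$. So, for $l\leq j$, the maps
$\pi_l\Gamma(s)\to\pi_l\Gamma'(s)$ are both onto and trivial. The
fibres of $\Gamma'$ are therefore $j$-connected. By induction on $j$,
one obtains an $n$-model.
\end{proof}

\begin{cor}\label{finite}
A finite semigroup is of type $\F_n$.
\end{cor}

\begin{proof}
A finite set is compact in $\V$. By Propositions~\ref{pointwise}
and~\ref{Bfinite}, $S$ is then a compact right $\Gamma^1$-module. So
the inclusion $S\to\varinjlim\tau Y_i^1$ lifts to a finite stage.
\end{proof}

\begin{thm}\label{transfer}
Let $S$ be a semigroup. Suppose that, for every resolution $Y$ of $S$,
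one can find
\begin{enumerate}
\item a finite subcomplex $Y_0$, and a $(Y_0^1,S^1)$-bimodule $E$ which
is finite as a left module,
\item a map of right $S^1$-modules $\mu:S\to E$,
\item a map of $(Y_0^1,S^1)$-bimodules $\lambda:E\to S^1$ such that
$\lambda\mu$ is the inclusion.
\end{enumerate}
Then $S$ is of type $\F_n$.
\end{thm}

\begin{proof}
Let $\Gamma\subset Y$ be a finite subcomplex. Restrict all right
actions along $\Gamma^1\to S^1$. Then $E$ is a functor
$(B\Gamma^1)^{\op}\to\Mod(Y_0^1)$ with compact value. By
Propositions~\ref{pointwise} and~\ref{Bfinite}, it is a compact
$(Y_0^1,\Gamma^1)$-bimodule. The bimodule $S^1$ is the filtered colimit
of the bimodules $\tau Y_i^1$, where $Y_i$ contains $Y_0$ and $\Gamma$.
So $\lambda$ lifts to a bimodule map $\lambda_i:E\to\tau Y_i^1$. The
map $\sigma=\lambda_i\mu$ satisfies the hypothesis of
Proposition~\ref{combing}.
\end{proof}

\section{From a product to its factors}\label{factors}

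If $T$ has no idempotent, then $S$ need not be a retract of
$S\times T$. It is still a retract as a right $S^1$-module, and this is
enough.

\begin{thm}\label{factor}
If $S\times T$ is of type $\F_n$, then so are $S$ and $T$.
\end{thm}

\begin{proof}
Let $\Lambda$ be an $n$-model of $U=S\times T$ and let $Y$ be a
resolution of $S$. By Proposition~\ref{resol}, the composite
$\Lambda\to U\to S$ lifts to a homomorphism $\Lambda\to Y_0$ with $Y_0$
finite. The set $U$ is a $(\Lambda^1,S^1)$-bimodule, with right action
$(s,t)s'=(ss',t)$. As a left module it is $\tau\Lambda$, which is
finite. Put
\[E=\tau(Y_0^1\ot_{\Lambda^1}U).\]
Choose $t_0\in T$. Let $\mu$ be the map $s\mapsto(s,t_0)$ followed by
the unit $U\to E$. Let $\lambda$ be adjoint to the projection
$U\to S\subset S^1$, which is a map of $(\Lambda^1,S^1)$-bimodules.
Then Theorem~\ref{transfer} applies to $S$. The case of $T$ is
symmetric.
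\end{proof}

\section{From the factors to the product}\label{ideals}

The goal of this section is Theorem~\ref{product}. It is deduced from
two statements about an ideal of a monoid.

\begin{prop}\label{ideal}
Let $U$ be an ideal of a monoid $M$. Suppose that
\begin{enumerate}
\item there is a homomorphism $A\to M$ with $k$-connected fibres, where
$A$ is a topological monoid such that $BA$ is finite,
\item $U$ is finite as a right $M$-module,
\item $U$ is finite as a left $U^1$-module.
\end{enumerate}
Then $U$ is of type $\F_n$.
\end{prop}

\begin{proof}
Let $Y$ be a resolution of $U$. By (3), the $(U^1,M)$-bimodule $U$
defines a functor $BA^{\op}\to\Mod^{\fin}(U^1)$. By (1) and
Proposition~\ref{descent}, this functor factors through some
$\Mod^{\fin}(Y_0^1)$. Right actions of $A$ and of $M$ are the same
thing. So there is a $(Y_0^1,M)$-bimodule $E_0$, finite as a left
module, whose extension to $U^1$ is the bimodule $U$.

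For $Y_i\supset Y_0$, let $E_i$ be the extension of $E_0$ to $Y_i^1$.
Then $U\simeq\varinjlim E_i$ as right $M$-modules. By (2), the identity
of $U$ lifts to a map of right $M$-modules $\mu:U\to E_i$ for some $i$.
Let $\lambda$ be the canonical map $E_i\to U\subset U^1$. Restrict the
right actions along $U^1\to M$. Then $Y_i$, $E_i$, $\mu$ and $\lambda$
satisfy the hypotheses of Theorem~\ref{transfer}.
\end{proof}

\begin{cor}\label{Z}
The semigroup $\Z$ is of type $\F_n$.
\end{cor}

\begin{proof}
Take $U=M=A=\Z$. The $\infty$-category $B\Z$ is the circle, which is
finite. The right $M$-module $U$ is free of rank one. The left
$U^1$-module $U$ is a retract of $U^1$.
\end{proof}

Firmness is used only to check hypothesis (3).

\begin{prop}\label{firmideal}
Let $U$ be an ideal of a monoid $M$. If $U$ is $n$-firm and finite as a
left $M$-module, then it is finite as a left $U^1$-module.
\end{prop}

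\begin{proof}
Consider the functor
\[G=\tau(U\ot_{U^1}-):\Mod(U^1)\longrightarrow\Mod(M).\]
It preserves colimits. The inclusion $U\subset U^1$ induces a natural
map of $U^1$-modules $G(X)\to X$. For $X=U$ this is the multiplication,
which is $M$-linear, and which is an equivalence since $U$ is $n$-firm.

Write $U=\varinjlim X_\alpha$ as a filtered colimit of finite
$U^1$-modules. Then $U\simeq\varinjlim G(X_\alpha)$ as $M$-modules.
Since $U$ is a compact $M$-module, some map $G(X_\alpha)\to U$ has a
section. By naturality, this map factors as
$G(X_\alpha)\to X_\alpha\to U$ in $\Mod(U^1)$. So $U$ is a retract of
$X_\alpha$, and it is finite by Proposition~\ref{finmod}.
\end{proof}

\begin{thm}\label{product}
If $S$ and $T$ are $n$-firm and of type $\F_n$, then so is $S\times T$.
\end{thm}

\begin{proof}
Put $U=S\times T$ and $M=S^1\times T^1$. By Corollary~\ref{prodfirm},
$U$ is $n$-firm. Let $\Gamma$ and $\Lambda$ be $n$-models of $S$ and
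$T$, and let $A=\Gamma^1\times\Lambda^1$. The fibres of $A\to M$ are
$k$-connected, and $BA=B\Gamma^1\times B\Lambda^1$ is finite.

The cartesian product $\Mod(S^1)\times\Mod(T^1)\to\Mod(M)$ preserves
colimits in each variable and sends $(S^1,T^1)$ to $M$. So it sends
pairs of finite modules to finite modules. Hence $U$ is a finite left
$M$-module, and likewise a finite right $M$-module. By
Proposition~\ref{firmideal}, it is a finite left $U^1$-module.
Proposition~\ref{ideal} concludes the proof.
\end{proof}

\section{Ideals with finite complement}\label{cofinite}

The following theorem is needed when one factor is finite. It is known
for $n=2$ by \cite{Rus}, and for $n=3$ by \cite{Wang2} and \cite{Mal}.

\begin{thm}\label{large}
Let $U$ be an ideal of a semigroup $W$ such that $W\setminus U$ is
finite. Then $U$ is of type $\F_n$ if and only if $W$ is of type
$\F_n$.
\end{thm}

\begin{proof}
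Put $M=W^1$. The set $J=W\setminus U$ of the square \eqref{square} is
finite.

Suppose that $U$ has an $n$-model $\Lambda$. Then $U$ is a finite left
$\Lambda^1$-module, and so is $M$ by \eqref{square}. Given a resolution
$Y$ of $W$, lift $\Lambda\to W$ to $\Lambda\to Y_0$ and put
$E=\tau(Y_0^1\ot_{\Lambda^1}M)$. Let $\mu$ be the composite
$W\subset M\to E$, and let $\lambda$ be adjoint to the identity of $M$.
By Theorem~\ref{transfer}, $W$ is of type $\F_n$.

Conversely, suppose that $W$ has an $n$-model $\Gamma$. We check the
hypotheses of Proposition~\ref{ideal}. The first one holds with
$A=\Gamma^1$.

Let $Z\subset\Gamma^1$ be the preimage of $U$, so that $\tau Z=U$. For
$m\in M$, let $\Gamma^1(m)$ be the fibre of $\Gamma^1$ over $m$. Each
word of $Z$ has a shortest prefix with value in $U$. This prefix has
the form $we$, where $w$ is a possibly empty word of value
$m\in M\setminus U$ and $e$ is a letter with $m\epsilon(e)\in U$.
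Conversely, every such $we$ is a shortest prefix, because $U$ is an
ideal. Filter $Z$ by the dimension $d$ of $e$. The boundary of $e$
consists of words of the same value in letters of smaller dimension. So
the right $\Gamma^1$-space $Z$ is built by attaching
\[\Gamma^1(m)\times\Dsk^d\times\Gamma^1\quad\hbox{along}\quad
\Gamma^1(m)\times\Sph^{d-1}\times\Gamma^1\]
once for each of the finitely many pairs $(m,e)$. Since
$\tau\Gamma^1(m)$ is a point, $U$ is a finite right $M$-module. By
symmetry, it is also a finite left $M$-module.

It remains to prove that $U$ is a finite left $U^1$-module. We
construct, for $0\leq c\leq k+1$, a $c$-connected equivariant map
$X_c\to U$, where $X_c$ is built from finitely many free cells
$U^1\times\Dsk^j$. The case $c=k+1$ gives the result. The left $M$-set
$U$ is finitely generated and $M=U^1\cup J$. So $U$ is a finitely
generated left $U^1$-set, which gives $X_0$.

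Suppose that $X_c$ is constructed, with $c\leq k$. Replace $U\times J$
by $X_c\times J$ in \eqref{square} and form the double mapping
cylinder. It has finitely many free cells, and its map to $M$ is
$(c+1)$-connected. Now work with modules in $c$-truncated spaces. There
$M$ is a finite $U^1$-module, and $U$ is a finite $M$-module because
$c\leq k$. Restriction preserves colimits, so $U$ is a finite
$U^1$-module there. By Proposition~\ref{finmod}, applied with $c$ in
place of $k$, the set $U$ is the $c$-truncation of a complex $X_{c+1}$
with finitely many free cells. The map $X_{c+1}\to U$ has $c$-connected
fibres, as required.
\end{proof}

\section{The direct products of type $\F_n$}\label{main}

\begin{thm}\label{theorem}
Let $n\geq 2$ and let $S$ and $T$ be two semigroups. Then $S\times T$
is of type $\F_n$ if and only if the following conditions hold:
\begin{enumerate}
\item $S$ and $T$ are of type $\F_n$,
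\item if $T$ is infinite, then $S$ is $n$-firm,
\item if $S$ is infinite, then $T$ is $n$-firm.
\end{enumerate}
\end{thm}

\begin{proof}
If $S$ and $T$ are finite, then everything holds by
Corollary~\ref{finite}. So we may suppose that $T$ is infinite.

Assume first that $S$ is infinite or that $T$ is a monoid. By
Proposition~\ref{idem}, the three conditions then say that $S$ and $T$
are both $n$-firm and of type $\F_n$. They are sufficient by
Theorem~\ref{product}. Conversely, let $S\times T$ be of type $\F_n$.
Condition (1) is Theorem~\ref{factor}. We prove by induction on
$c\leq n$ that $S$ and $T$ are $c$-firm, the case $c=0$ being trivial.
Suppose that they are $c$-firm with $c<n$, and let $s\in S$. Since $T$
is infinite, Proposition~\ref{almost} provides $t\in T$ such that
$D(s,t)$ is $(n-2)$-connected, hence $(c-1)$-connected. The map
$D(s,t)\to D(s)\times D(t)$ is $c$-connected by
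Corollary~\ref{prodfirm}. So $D(s)\times D(t)$ is $(c-1)$-connected,
and so is its retract $D(s)$. Thus $S$ is $(c+1)$-firm. The semigroup
$T$ is $(c+1)$-firm as well, by symmetry if $S$ is infinite, and by
Proposition~\ref{idem} if $T$ is a monoid.

There remains the case where $S$ is finite and $T$ is any infinite
semigroup. Then $S\times T$ and $T$ are ideals with finite complement
of $S\times T^1$ and $T^1$. By Theorem~\ref{large}, replacing $T$ by
$T^1$ changes neither side of the equivalence. This reduces us to the
previous case.
\end{proof}

\begin{cor}
The direct product of two infinite semigroups has finite derivation
type if and only if both have finite derivation type and every element
of each has a simply connected space of factorizations.
\end{cor}

\begin{cor}\label{timesZ}
Let $n\geq 2$. The semigroup $S\times\Z$ is of type $\F_n$ if and only
if $S$ is $n$-firm and of type $\F_n$.
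\end{cor}

\begin{proof}
The monoid $\Z$ is infinite, $n$-firm by Proposition~\ref{idem}, and of
type $\F_n$ by Corollary~\ref{Z}.
\end{proof}

\section{About the strictness of the conditions}\label{examples}

\begin{prop}\label{colimits}
Suppose that the right $S^1$-module $S$ is obtained by iterated
colimits from modules $eS$ with $e$ idempotent. Then $S$ is $n$-firm.
\end{prop}

\begin{proof}
The right modules $X$ for which $\tau(X\ot_{S^1}S)\to X$ is an
equivalence are closed under colimits. They include the modules $eS$ by
Proposition~\ref{idem}.
\end{proof}

\begin{nota}
Let $\PP$ be a non-empty finite category, with classifying space
$|\PP|$. Adjoin a new initial object $\bot$ and a new terminal object
$\top$. Let $S_\PP$ consist of a zero and of all arrows of the enlarged
category except the identities of $\bot$ and $\top$. The product of two
arrows is their composite, read from left to right, if it is defined,
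and $0$ otherwise.
\end{nota}

\begin{thm}\label{SP}
Let $n\geq 2$. The semigroup $S_\PP\times\Z$ is of type $\F_n$ if and
only if $|\PP|$ is $(n-2)$-connected.
\end{thm}

\begin{proof}
By Corollaries~\ref{finite} and~\ref{timesZ}, we must show that
$S=S_\PP$ is $n$-firm if and only if $|\PP|$ is $k$-connected.

A factorization of the arrow $\bot\to\top$ into $p+2$ factors is the
same thing as a chain of $p$ composable arrows of $\PP$, identities
included. So $D(\bot\to\top)$ is the fat realization of the nerve of
$\PP$, which is homotopy equivalent to $|\PP|$. The condition is
therefore necessary.

Suppose that $|\PP|$ is $k$-connected. For an object $a\neq\top$, let
$R_a$ be the right ideal formed by $0$ and the arrows with source $a$.
The right module $S$ is obtained by gluing the $R_a$ along
$\{0\}=0S$. For $x\in\PP$, one has $R_x=\Id_xS$. Left multiplication
makes $x\mapsto R_x$ a diagram over $\PP^{\op}$ with a cocone to
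$R_\bot$. Consider the induced map from the homotopy colimit to
$R_\bot$. Its fibre over $\bot\to b$, for $b\in\PP$, is the classifying
space of the slice category $\PP/b$, which is contractible. Its fibres
over $\bot\to\top$ and over $0$ are $|\PP|$. All these fibres are
$k$-connected, so $R_\bot$ is the colimit of the modules $R_x$.
Proposition~\ref{colimits} applies.
\end{proof}

\begin{cor}
For every $n\geq 2$, there is a finite semigroup $S$ such that
$S\times\Z$ is of type $\F_n$ and not of type $\F_{n+1}$.
\end{cor}

\begin{proof}
Take for $\PP$ the poset of faces of a triangulated $\Sph^{n-1}$.
\end{proof}

For a small example, take for $\PP$ the group of order $2$. Then
$S_\PP$ has six elements, and $S_\PP\times\Z$ is finitely presented
without having finite derivation type. By \cite{SOK}, this product has
no finite complete rewriting system, although both factors have one.

\section{Undecidability}\label{undec}

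\begin{thm}
There is no algorithm which decides, given a finite presentation of a
semigroup $S$, whether $S\times\Z$ is finitely presented. In
particular, one cannot decide whether the direct product of two
finitely presented semigroups is finitely presented.
\end{thm}

\begin{proof}
By the Novikov--Boone theorem, there is a finitely presented group $G$
with unsolvable word problem. Fix a finite semigroup presentation of
$G$ in which the identity $e$ is a generator. Let $w$ be a non-empty
word in the generators. Define $S_w$ by adding three generators $p$,
$q$, $0$ and the relations
\[pe=p,\qquad eq=q,\qquad pwq=pq,\qquad xp=qx=x0=0x=0,\]
where $x$ runs over all generators, old and new. This finite
presentation is computable from $w$.

We first describe $S_w$. Consider the set of formal expressions
\[G\sqcup pG\sqcup Gq\sqcup pGq\sqcup\{0\}.\]
Put $(p^\alpha g)(hq^\beta)=p^\alpha(gh)q^\beta$ for $g,h\in G$ and
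$\alpha,\beta\in\{0,1\}$, and let all other products be $0$. This is a
semigroup. The elements of $pGq$ annihilate everything on both sides,
so identifying $pwq$ with $peq$, and nothing else, is a congruence. The
quotient satisfies the relations. Conversely, the relations reduce
every word to one of these expressions. So the quotient is $S_w$.

Suppose that $w=e$ in $G$. Then $S_w$ is the union of the two right
ideals $eS_w=G\sqcup Gq\sqcup\{0\}$ and $pG\sqcup pGq\sqcup\{0\}$. They
meet in $\{0\}=0S_w$, and left multiplication by $p$ is an isomorphism
from the first to the second. By Proposition~\ref{colimits}, $S_w$ is
$2$-firm.

Suppose that $w\neq e$ in $G$. The vertices of $D(pq)$ are the pairs
$(pg,hq)$ with $gh\in\{e,w\}$. An edge moves an element of $G$ from one
factor to the other, so it preserves $gh$. Both values occur. Hence
$D(pq)$ is disconnected, and $S_w$ is not $2$-firm.

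By Corollary~\ref{timesZ}, $S_w\times\Z$ is finitely presented if and
only if $w=e$ in $G$.
\end{proof}

For a finite semigroup $S$, the same problem is decidable by
\cite{AR}. Indeed, it suffices to test the connectedness of finitely
many finite graphs. This does not extend to any higher dimension.

\begin{thm}
Let $3\leq n\leq\infty$. There is no algorithm which decides, given the
multiplication table of a finite semigroup $S$, whether $S\times\Z$ is
of type $\F_n$. In particular, one cannot decide whether $S\times\Z$
has finite derivation type.
\end{thm}

\begin{proof}
By a theorem of S.~P. Novikov, there is a recursive sequence of
triangulated homology $5$-spheres for which no algorithm decides which
terms are simply connected; see \cite{CL}. Remove an open $5$-simplex
from such a sphere and let $\PP$ be the poset of faces of what remains.
The space $|\PP|$ is acyclic and has the same fundamental group as the
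sphere. The table of $S_\PP$ is computable from the triangulation. If
the group is trivial, then $|\PP|$ is contractible, and
$S_\PP\times\Z$ is of type $\F_\infty$ by Theorem~\ref{SP}. Otherwise,
by the same theorem, it is not of type $\F_3$.
\end{proof}

\section{Concluding discussion}

Applying both Theorem~\ref{theorem} and \cite[Theorem~3.5]{RRW} to
$S\times S$ gives an intrinsic meaning to stability. An infinite
finitely presented semigroup is stable and without indecomposable
elements if and only if it is firm. The two conditions of \cite{RRW}
are thus the non-emptiness and the connectedness of the spaces $D(s)$,
and each further finiteness property of the product requires the
vanishing of one more homotopy group of these spaces.

Our method only detects homotopical properties, so it leaves the
following question open.

\begin{qu}
Let $S$ and $T$ be two semigroups with finite complete rewriting
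systems, such that all their spaces of factorizations are contractible.
Does $S\times T$ have a finite complete rewriting system?
\end{qu}

\end{document}
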